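\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Lm{\Lambda}
\def\tM{\tilde M}
\def\hb{\hfill$\Box$}

\title{Two closed geodesics on compact Finsler manifolds\\
with arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We show that every compact bumpy Finsler manifold of dimension at least two
carries at least two prime closed geodesics, whatever its fundamental group.
This includes the Eilenberg--MacLane spaces left open by W.~Wang, and it
dispenses with the hyperbolicity assumed by Rademacher and Taimanov. If the
fundamental group has infinitely many conjugacy classes, two non-contractible
prime closed geodesics exist for every Finsler metric, bumpy or not.}
\end{abstract}

{\bf Key words}: Closed geodesic, Finsler manifold, bumpy metric, fundamental group.

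{\bf 2020 Mathematics Subject Classification}: 53C22, 53C60, 58E10.

\section{Introduction and main results}

A compact Finsler manifold always has one closed geodesic, by the argument of
Lyusternik and Fet \cite{LyF}, and Katok's metrics on $S^2$ have only two
\cite{Kat}. Whether a second one always exists is a basic open question. For
bumpy metrics it was answered by Duan, Long and Wang \cite{DLW} on simply
connected manifolds, and by W.~Wang \cite{Wan} when the fundamental group is
finite. Here we answer it for bumpy metrics on all compact manifolds.

We begin with the terminology. Manifolds are connected and have no boundary.

\medskip
{\bf Definition 1.1.} {\it A {\rm Finsler metric} on $M$ is a function
$F:TM\to[0,\infty)$ which is smooth away from the zero section, is positively
homogeneous of degree one on the fibres, and whose square has positive definite
fibrewise Hessian at all non-zero vectors. It is {\rm symmetric} if
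$F(-v)=F(v)$ for all $v$.}
\medskip

For a closed geodesic $c:S^1=\R/\Z\to M$ and an integer $m\ne0$, put
$c^m(t)=c(mt)$. We call $c$ {\it prime} if it is not of the form $d^m$ with
$m\ge2$. Prime closed geodesics are counted up to translation of the parameter,
as in \cite{DLW,Wan}. When $F$ is symmetric, $c^{-1}$ is a geodesic along with
$c$. One then calls two closed geodesics {\it geometrically distinct} if their
images differ. The metric is {\it bumpy} if no closed geodesic, prime or not,
has $1$ as an eigenvalue of its linearized Poincar\'e map.

Our results are the following.

\medskip
{\bf Theorem 1.2.} {\it Every compact bumpy Finsler manifold $(M,F)$ with
$\dim M\ge2$ has at least two prime closed geodesics.}
\medskip

Katok's examples show that the number two cannot be raised. Under an algebraic
assumption, non-degeneracy is not needed.

\medskip
{\bf Theorem 1.3.} {\it Let $M$ be compact, and suppose that $\pi_1(M)$ has
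infinitely many conjugacy classes. Then every Finsler metric on $M$ has at least
two non-contractible prime closed geodesics.}
\medskip

For symmetric metrics, the same arguments narrow down the way in which a second
geometrically distinct closed geodesic could fail to exist.

\medskip
{\bf Theorem 1.4.} {\it Let $F$ be a symmetric bumpy Finsler metric on a compact
manifold $M$ with infinite fundamental group. Suppose that all closed geodesics
have the same image as one prime closed geodesic $c$. Then $M$ is aspherical,
each $c^m$ with $m\in\Z\setminus\{0\}$ is the only closed geodesic in its free
homotopy class, and every non-trivial element of $\pi_1(M)$ has infinite cyclic
centralizer.}
\medskip

{\bf Remark 1.5.} Every non-trivial free homotopy class contains a shortest loop.
So if $\pi_1(M)$ is infinite, the difficulty lies with groups that are covered by
the conjugates of one cyclic subgroup. Anosov asked whether finitely generated
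groups of this kind exist, and Guba \cite{Gub} constructed one which is not
cyclic, cf.\ Remark 1 of \cite{RaT}. Remark 1.5 of \cite{Wan} refers to
\cite{Kli} for infinite fundamental groups and leaves open the
Eilenberg--MacLane spaces of such groups. Our proofs for infinite groups do not
use that remark.

The closest earlier result is Theorem 2 of Rademacher and Taimanov \cite{RaT}.
It gives two non-contractible closed geodesics if $b_1(M)>0$, or if
$\pi_1(M)\neq1$ and all closed geodesics are hyperbolic. The algebraic last step
in our proof of Theorem 1.3 is theirs. A hyperbolic local minimum has index zero
in all its iterates, and \cite{RaT} exploits this through \cite{BTZ}. A general
non-degenerate local minimum can have positive mean index. The main work below
is to handle that possibility.

\medskip
{\bf Remark 1.6.} Bangert and Long \cite{BaL} found two closed geodesics on every
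Finsler $2$-sphere. Recently, infinitely many closed geodesics were obtained on
all Riemannian spheres \cite{OAI}, and then on all compact Riemannian manifolds
with finite fundamental group, see \cite{YWa} and the work of Chen, Deng and
Zhang cited there. Duan and Xie \cite{DuX} showed that if a compact Finsler
manifold with finite fundamental group has finitely many prime closed geodesics,
then its universal cover has the integral cohomology ring of a compact rank one
symmetric space. As explained in \cite{DuX}, an infinite residually finite
fundamental group forces infinitely many closed geodesics. Hence the new cases of
our theorems concern groups which are not residually finite.

\medskip
{\bf Remark 1.7.} Our results fall short of the main conjectures in the subject.
We do not remove the bumpy assumption when $\pi_1(M)$ has finitely many conjugacy
classes, in particular when it is finite. We make no progress on Anosov's
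conjectured lower bound $2[\frac{n+1}2]$ for Finsler $n$-spheres \cite{Ano}. Nor
do we exclude the situation described in Theorem 1.4.

\medskip
Throughout, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The integer and fractional
parts of $a\in\R$ are $[a]$ and $\{a\}$. Homology and cohomology have rational
coefficients. For an $S^1$-space $Y$ we write $Y_{S^1}=Y\times_{S^1}ES^1$ and
$H_*^{S^1}(Y)=H_*(Y_{S^1})$.

\section{Critical point theory for closed geodesics}

Let $(M,F)$ be a compact Finsler manifold of dimension $n$, and let $\Lm M$ be its
Hilbert manifold of $H^1$-loops. The energy
\[
E(\gamma)=\frac12\int_{S^1}F(\dot\gamma)^2\,dt
\]
is invariant under translation of the parameter, is of class $C^{1,1}$, and
satisfies the Palais--Smale condition \cite{Mer}. Its non-constant critical
points are the closed geodesics. The Morse index of $c$ is denoted by $i(c)$, and
its mean index by $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$. We identify $M$ with the
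set of constant loops, and write $\Lm'$ for the set of non-contractible loops.

The first proposition collects standard consequences of the Palais--Smale
condition. Part (ii) is the minimax argument of Lyusternik and Fet.

\medskip
{\bf Proposition 2.1.} (cf.\ \cite{Kli,LyF,Mer}) {\it

(i) On each component ${\cal C}$ of $\Lm'$ the energy attains its minimum. The
minimizers are shortest loops in ${\cal C}$ and have index zero. If ${\cal C}$
contains no other critical points, the negative gradient flow moves each compact
subset of ${\cal C}$ into any given neighborhood of the set of minimizers.

(ii) If $(M,F)$ has no contractible closed geodesic, then $\pi_k(M)=0$ for all
$k\ge2$, i.e., $M$ is aspherical.}

\medskip
{\bf Lemma 2.2.} {\it Suppose that the critical set in a component ${\cal C}$ of
$\Lm'$ consists of finitely many $S^1$-orbits, all of them minimizing. Then it is
a single orbit $S^1\cdot c^m$ with $c$ prime. If $g\in\pi_1(M,c(0))$ is the class
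of $c$, then the centralizer of $g^m$ is $\langle g\rangle$.}

{\bf Proof.} Choose disjoint tubular neighborhoods of the critical orbits. By
Proposition 2.1, a path in ${\cal C}$ between two critical points can be deformed,
with fixed ends, into the union of these neighborhoods. So there is only one
orbit.

Let $h$ commute with $g^m$. Then there is a loop in ${\cal C}$ based at $c^m$
whose image under ${\rm ev}:\gamma\mapsto\gamma(0)$ represents $h$. We deform this
loop into the tubular neighborhood, and then into $S^1\cdot c^m$, keeping its base
point fixed. The map ${\rm ev}$ sends a generator of $\pi_1(S^1\cdot c^m)$ to $g$.
Hence $h\in\langle g\rangle$. \hb

\medskip
Now let $F$ be bumpy. Bott's formula \cite{Bot}, cf.\ \cite{Rad} for Finsler
metrics, reads $i(c^m)=\sum_{z^m=1}I_c(z)$. Here $I_c$ is a function from the unit
circle to $\N_0$. It satisfies $I_c(\bar z)=I_c(z)$ and is locally constant away
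from the eigenvalues of the Poincar\'e map. None of these eigenvalues is a root
of unity. Hence, for $|t|\le\frac12$ outside a finite set of irrational numbers,
\[
I_c(e^{2\pi\sqrt{-1}\,t})=p+\sum_{j=1}^s\epsilon_j\,{\bf 1}_{(-t_j,t_j)}(t),
\]
with $p\in\N_0$, $\epsilon_j=\pm1$ and irrational $t_j\in(0,\frac12)$. Putting
$\theta_j=\epsilon_jt_j$, we obtain the following form of Bott's formula.

\medskip
{\bf Proposition 2.3.} {\it For a closed geodesic $c$ of a bumpy metric there are
an integer $p$ and irrational numbers $\theta_1,\dots,\theta_s$ such that
\begin{equation}\label{iter}
i(c^m)=mp+\sum_{j=1}^s\big(2[m\theta_j]+1\big)\quad(m\in\N),\qquad
\hat i(c)=p+2\sum_{j=1}^s\theta_j .
\end{equation}
Moreover $i(c^m)\ge i(c)$ for all $m$. If $\hat i(c)=0$, then $i(c^m)=0$ for
all $m$.}
\medskip

An iterate $c^m$ of a prime closed geodesic $c$ is {\it good} if $i(c^m)-i(c)$ is
even. By (\ref{iter}) this means $m\in1+d\N_0$, where $d=1$ if $p$ is even and
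$d=2$ if $p$ is odd.

\medskip
{\bf Proposition 2.4.} (cf.\ Satz 6.11 of \cite{Rad}, Proposition 2.1 of
\cite{Wan}) {\it Let $c$ be a prime closed geodesic of a bumpy metric, and put
$\Lm(c^m)=\{E<E(c^m)\}$. The critical module
\[
H_q^{S^1}\big(\Lm(c^m)\cup S^1\cdot c^m,\ \Lm(c^m)\big)
\]
is $\Q$ if $c^m$ is good and $q=i(c^m)$. Otherwise it is zero.}
\medskip

The references use orbit spaces. Over $\Q$ this gives the same groups, because
the isotropy groups near $c^m$ are finite.

We shall use Proposition 2.4 through the lacunary principle. If all non-zero
critical modules lie in degrees of one parity, then all connecting homomorphisms
of the energy filtration vanish. The equivariant homology then has a filtration
whose quotients are the sums of the critical modules at the successive critical
levels.

The next lemma shows that the indices of the good iterates of a single geodesic
can be evenly distributed only in a special case.

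\medskip
{\bf Lemma 2.5.} {\it Let $c$ be a prime closed geodesic of a bumpy metric with
$\hat i(c)>0$. Suppose that there is a number $K$ such that, for every
sufficiently large $q\equiv i(c)$ mod $2$, exactly $K$ good iterates of $c$ have
index $q$. Then $i(c)=\hat i(c)$.}

{\bf Proof.} We use the notation of (\ref{iter}). The claim is clear for $s=0$, so
let $s\ge1$. Put $\theta=(\theta_1,\dots,\theta_s)$ and $\omega=d\theta$. For
$y\in\R^s$ and $k\in\Z$ define
\[
J_y(k)=(1+dk)p+\sum_{j=1}^s\big(2[y_j+k\omega_j]+1\big).
\]
Thus $J_\theta(k)=i(c^{1+dk})$ for $k\ge0$. Since $dp$ is even, every $J_y(k)$ has
the parity of $i(c)$. Also
\begin{equation}\label{lin}
J_y(k)=dk\,\hat i(c)+O(1),
\end{equation}
uniformly for $k\in\Z$ and $y$ in a bounded set.

Let $H$ be the closure of $\Z\omega+\Z^s$ in $\R^s$, and let $W$ be its identity
component. Then $W$ is a linear subspace spanned by integer vectors, and $W+\Z^s$
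has finite index in $H$. No coordinate function vanishes identically on $W$,
because every $\omega_j$ is irrational. In the affine space ${\cal A}=\theta+W$ we
therefore have countably many hyperplanes
\[
\Pi(j,k,a)=\{y\in{\cal A}\mid y_j+k\omega_j=a\},\qquad 1\le j\le s,\quad k,a\in\Z .
\]
We call $y\in{\cal A}$ {\it regular} if it lies on none of them.

{\bf Step 1.} {\it If $y$ is regular, then $J_y$ takes every value
$q\equiv i(c)$ mod $2$ exactly $K$ times.}

The positive multiples of $\omega$ accumulate at every point of the compact group
$H/\Z^s$. So there are $k_\nu\to+\infty$ and $a_\nu\in\Z^s$ such that
$y_\nu=\theta+k_\nu\omega-a_\nu$ tends to $y$. We have
\[
J_\theta(k_\nu+k)=J_{y_\nu}(k)+C_\nu,\qquad C_\nu=dk_\nu p+2\sum_ja_{\nu,j}.
\]
The integers $C_\nu$ are even, and they tend to $+\infty$ by (\ref{lin}). The
function $J_\theta$ is bounded above on the negative integers. Hence, by
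hypothesis, $J_{y_\nu}$ takes the value $q$ exactly $K$ times when $\nu$ is large.
By (\ref{lin}), the solutions of $J_{y_\nu}(k)=q$ and of $J_y(k)=q$ lie in a
finite set independent of $\nu$. On this set $J_{y_\nu}=J_y$ for large $\nu$,
because $y$ is regular.

{\bf Step 2.} {\it If $k\ne0$, then $\Pi(l,k,b)\ne\Pi(j,0,a)$ for all $j,l,a,b$.}

Suppose that they coincide. Then the $j$-th and $l$-th coordinates are
proportional on the rational subspace $W$, say $Ax_j=Bx_l$ with non-zero integers
$A,B$. Multiply $A$ and $B$ by $d$ times the index of $W+\Z^s$ in $H$. Then
$Ax_j-Bx_l$ is an integer for $x\in H$ and for $x=\theta$, hence for all
$x\in{\cal A}$. At a point $y$ of the common hyperplane we have $y_j\in\Z$, so
$By_l\in\Z$. It follows that $Bk\omega_l\in\Z$, although $\omega_l$ is irrational.

{\bf Step 3.} {\it The function $\phi(y)=\sum_j[y_j]$ has the same value on all
chambers of the locally finite arrangement $\{\Pi(j,0,a)\}_{j,a}$ in ${\cal A}$.}

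It suffices to compare two chambers with a common facet. By Step 2, the relative
interior of this facet contains a point $z$ which lies on no $\Pi(l,k,b)$ with
$k\ne0$. By (\ref{lin}) there is $R$ such that $J_y(k)\ne J_{y'}(0)$ whenever
$|k|>R$ and $y,y'$ are within distance one of $z$. Choose regular points $y'$ and
$y''$ in the two chambers, within distance one of $z$, and so close to $z$ that
$J_{y'}(k)=J_{y''}(k)$ for $0<|k|\le R$. Then $J_{y'}$ and $J_{y''}$ take the
value $q=J_{y'}(0)$ at the same non-zero integers $k$. By Step 1 they take it
equally often. Hence $J_{y''}(0)=q$, that is, $\phi(y'')=\phi(y')$.

{\bf Step 4.} The point $\theta$ lies in a chamber, so $\phi=\phi(\theta)$ almost
everywhere on ${\cal A}$. The affine function $\sum_jy_j$ is therefore bounded on
${\cal A}$, hence constant. Consequently $\sum_j\{y_j\}=\sum_j\{\theta_j\}$ almost
everywhere. Each $\{y_j\}$ has mean value $\frac12$ on the torus
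${\cal A}/(W\cap\Z^s)$. Thus $\sum_j\{\theta_j\}=s/2$, and (\ref{iter}) gives
\[
i(c)-\hat i(c)=\sum_{j=1}^s\big(1-2\{\theta_j\}\big)=0 .
\]
This proves the lemma. \hb

\medskip
We end this section with a topological lemma, to be applied to the universal
cover. Its proof uses products of transgressed classes, an idea which goes back
to Vigu\'e-Poirrier and Sullivan \cite{ViS}.

\medskip
{\bf Lemma 2.6.} {\it Let a group $G$ act by diffeomorphisms on a simply connected
manifold $Y$, not necessarily compact. Put ${\cal H}_q=H_q^{S^1}(\Lm Y,Y)$.
Suppose that not all ${\cal H}_q$ vanish, and let $r$ be the least degree with
$V={\cal H}_r\ne0$. Then $r\ge1$, and there is a $G$-equivariant linear map
\[
\Phi:{\cal H}_{2r}\to V\otimes V
\]
whose image contains $a\otimes b+(-1)^rb\otimes a$ for all $a,b\in V$.}

{\bf Proof.} Consider the Serre spectral sequences of the Borel construction, of
the fibration $\Omega Y\to\Lm Y\to Y$ relative to its section, and of the path
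fibration. They show that ${\cal H}_*$, $H_*(\Lm Y,Y)$, $\tilde H_*(\Omega Y)$ and
$\tilde H_{*+1}(Y)$ all begin in the same degree, and agree in that degree.
Hence $r\ge1$ and
\[
V\cong H_r(\Lm Y,Y)\cong H_r(\Omega Y)\cong H_{r+1}(Y).
\]
The isomorphism $H_r(\Lm Y,Y)\to H_{r+1}(Y)$ is induced by the evaluation map
$S^1\times\Lm Y\to Y$, so it is $G$-equivariant. We identify the dual space $V^*$
with $H^{r+1}(Y)$.

Let $\pi:\Lm Y\times ES^1\to(\Lm Y)_{S^1}$ be the natural circle bundle. For
$\beta\in H^{r+1}(Y)$, integration over the fibre gives a class
\[
\tau\beta=\pi_!\,{\rm ev}^*\beta\in H^r_{S^1}(\Lm Y).
\]
Over the constant loops, ${\rm ev}^*\beta$ is pulled back by $\pi$. So $\tau\beta$
vanishes on $Y_{S^1}=Y\times BS^1$, and it has a lift
$\tilde\tau\beta\in H^r_{S^1}(\Lm Y,Y)$. For $A\in{\cal H}_{2r}$ define
\[
\Phi(A)(\beta,\beta')=\langle\tilde\tau\beta\cup\tau\beta',A\rangle .
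\]
Two lifts differ by a class $\delta\eta$ with $\eta\in H^{r-1}_{S^1}(Y)$, and
$\delta\eta\cup\tau\beta'=\delta(\eta\cup\tau\beta'|_{Y_{S^1}})=0$. Hence
$\Phi(A)$ is a well-defined bilinear form on $V^*$. The construction makes sense
for the continuous loops in any space and is natural. In particular $\Phi$ is
$G$-equivariant.

The loops occurring in a cycle which represents $A$ lie in a finite subcomplex
$Y_0$ of $Y$. By naturality, $\Phi(A)(\beta,\beta')$ depends only on the
restrictions of $\beta$ and $\beta'$ to $Y_0$. Therefore
$\Phi(A)\in V_0\otimes V_0\subset V\otimes V$, where $V_0$ is the finite
dimensional image of $H_{r+1}(Y_0)$ in $V$.

Finally, the restriction of $\tau\beta$ to $\Omega Y$ is, up to sign, the
cohomology suspension of $\beta$. Any two classes $a,b\in H_r(\Omega Y)$ are
primitive for degree reasons. So the coproduct of their Pontryagin product $ab$
has the component $a\otimes b+(-1)^rb\otimes a$ in bidegree $(r,r)$. Up to sign,
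this tensor is the value of $\Phi$ on the image of $ab$ in ${\cal H}_{2r}$. \hb

\section{Proof of main theorems}

Write $G=\pi_1(M)$. We first treat groups with infinitely many conjugacy classes,
using the following standard observation.

\medskip
{\bf Lemma 3.1.} {\it If $c^m$ is a shortest loop in its free homotopy class for
infinitely many $m\in\N$, then this holds for all $m\in\N$.}

{\bf Proof.} Let $\ell$ be the length of $c$. Suppose that a loop $\gamma$ freely
homotopic to $c^k$ has length $k\ell-\delta$ with $\delta>0$. Choose a path
$\sigma$ such that $\sigma\gamma\sigma^{-1}$ is homotopic to $c^k$ with fixed base
point. Write $m=ak+b$ with $0\le b<k$. The loop $\sigma\gamma^a\sigma^{-1}c^b$ is
homotopic to $c^m$. Its length is $m\ell-a\delta+C$, where $C$ is the sum of the
lengths of $\sigma$ and $\sigma^{-1}$. This is less than $m\ell$ for all large
$m$, a contradiction. \hb

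\medskip
{\bf Proof of Theorem 1.3.} By Proposition 2.1 there is a non-contractible prime
closed geodesic $c$. Suppose that it is the only one, and let $g\in G$ be its
class. The shortest loop in each non-trivial free homotopy class is then some
$c^m$ with $m\in\N$. So every non-trivial element of $G$ is conjugate to a
positive power of $g$. As there are infinitely many conjugacy classes, $g$ has
infinite order, and hence $G$ is torsion-free.

For the same reason, infinitely many of the $c^m$ are shortest in their classes.
By Lemma 3.1 all of them are. Their lengths differ, so the elements $g^m$,
$m\in\N$, are pairwise non-conjugate. By Lemma 2.2 the centralizer of $g$ is
$\langle g\rangle$.

We finish as in Section 5 of \cite{RaT}. There are $h\in G$ and $k\in\N$ with
$g^{-1}=hg^kh^{-1}$. Then $g=h^2g^{k^2}h^{-2}$, so $k=1$ and $h^2$ commutes with
$g$. Thus $h^2=g^j$ for some $j\in\Z$. Conjugation by $h$ gives $g^j=g^{-j}$.
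Hence $j=0$ and $h^2=1$. Since $G$ is torsion-free, $h=1$. This yields
$g^{-1}=g$, which is absurd. \hb

\medskip
For the other two theorems we consider the following condition.

\medskip
{\bf (C)} {\it The metric $F$ is bumpy, and there is a prime closed geodesic $c$
such that either $c$ is the only prime closed geodesic, or $F$ is symmetric and
$c$, $c^{-1}$ are the only ones.}
\medskip

We put $e=1$ in the first case and $e=2$ in the second. In the second case $c^m$
and $c^{-m}$ lie on different $S^1$-orbits and have the same energy and index.

\medskip
{\bf Proposition 3.2.} {\it If (C) holds and $G$ is infinite, then $G$ has
infinitely many conjugacy classes.}

{\bf Proof.} Let $g\in G$ be the class of $c$. We distinguish two cases.

{\bf Case 1.} {\it $g$ has finite order $N$.}

We show that this cannot happen. Let $\tM$ be the universal cover with the lifted
metric, and let $\tilde c$ be a lift of $c^N$. Denote by $X$ the set of prime
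closed geodesics of $\tM$, up to translation of the parameter. Its elements are
the lifts of $c^N$, together with those of $c^{-N}$ if $e=2$. Since $c$ is prime,
the stabilizer of $\tilde c\in X$ is conjugate to $\langle g\rangle$. So $G$ acts
on $X$ with $e$ orbits and finite stabilizers. In particular $X$ is infinite, and
\begin{equation}\label{pairs}
G\ \hbox{has infinitely many orbits on}\ \{(x,x')\in X\times X\mid x\ne x'\}.
\end{equation}

The space $\Lm\tM$ is an $S^1$-equivariant covering of the contractible component
of $\Lm M$, with deck group $G$. The gradient deformations of $\Lm M$ lift to it.
Hence Morse theory applies on $\Lm\tM$, although $\tM$ is not compact.

The positive critical values are $E(\tilde c^m)$, $m\in\N$. At the $m$-th of them
there is one critical orbit for each $x\in X$, and all these orbits have index
$i(\tilde c^m)=i(c^{Nm})$. By excision and Proposition 2.4, which is a local
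statement, this level contributes nothing unless $\tilde c^m$ is a good iterate of
$\tilde c$. If it is good, the level contributes in degree $i(\tilde c^m)$ a
$G$-module
\[
U_m=\bigoplus_{x\in X}U_{m,x},\qquad \dim U_{m,x}=1,\qquad
hU_{m,x}=U_{m,hx}\quad(h\in G).
\]
These degrees all have the same parity. By the lacunary principle,
${\cal H}_q=H_q^{S^1}(\Lm\tM,\tM)$ has a $G$-invariant filtration whose quotients
are the modules $U_m$ with $\tilde c^m$ good and $i(\tilde c^m)=q$.

By Proposition 2.3, the least degree with ${\cal H}_q\neq0$ is $r=i(\tilde c)$.
Lemma 2.6 gives $r\ge1$, and hence $\hat i(\tilde c)>0$. So only finitely many
$U_m$ occur in each degree. We draw two conclusions. First, ${\cal H}_{2r}$ is a
finitely generated $\Q G$-module. Second, there is a $G$-equivariant surjection
$\rho$ from $V={\cal H}_r$ onto one of the modules $U_m$.

Now consider the $G$-equivariant map
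\[
(\rho\otimes\rho)\circ\Phi:\ {\cal H}_{2r}\longrightarrow U_m\otimes U_m
=\bigoplus_{(x,x')\in X\times X}U_{m,x}\otimes U_{m,x'} ,
\]
with $\Phi$ as in Lemma 2.6. Its image is finitely generated. It is therefore
contained in the sum of the lines belonging to finitely many $G$-orbits of pairs
$(x,x')$. On the other hand, let $x\ne x'$ be arbitrary, and take non-zero vectors
$u\in U_{m,x}$ and $u'\in U_{m,x'}$. By Lemma 2.6 the image contains
$u\otimes u'+(-1)^ru'\otimes u$, whose $(x,x')$-component is not zero. This
contradicts (\ref{pairs}).

{\bf Case 2.} {\it $g$ has infinite order.}

Now no closed geodesic is contractible, so $M$ is aspherical by Proposition 2.1.
The fibre $\Omega M$ of ${\rm ev}:\Lm M\to M$ then has weakly contractible
components. Hence every component of $\Lm M$ is weakly homotopy equivalent to a
covering space of $M$. In particular $H_q(\Lm')=0$ for $q>n$. Put
$b_q=\dim H_q^{S^1}(\Lm')$. The Gysin sequence
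\[
H_{q+2}(\Lm')\to H_{q+2}^{S^1}(\Lm')\to H_q^{S^1}(\Lm')\to H_{q+1}(\Lm')
\]
yields
\begin{equation}\label{per}
b_{q+2}=b_q\qquad\hbox{for all }q\ge n .
\end{equation}

Some iterate of $c$ is a minimizer in its component. So $i(c)=0$ by Proposition
2.3, and all good iterates have even index. Proposition 2.4 and the lacunary
principle give
\begin{equation}\label{count}
b_q=e\cdot\#\{m\in\N\mid c^m\ \hbox{is good and}\ i(c^m)=q\}.
\end{equation}
Suppose that $\hat i(c)>0$. Then the numbers $b_q$ are finite, and
(\ref{per}) and (\ref{count}) show that Lemma 2.5 applies to $c$. It gives
$\hat i(c)=i(c)=0$, a contradiction.

Therefore $\hat i(c)=0$, and all iterates of $c$ have index zero. By
(\ref{count}), $b_0$ is infinite. Since $b_0$ is the number of non-trivial
conjugacy classes of $G$, the proof is complete. \hb

\medskip
{\bf Proof of Theorem 1.2.} Theorem 1.2 of \cite{Wan}, which builds on
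\cite{DLW}, states that a compact bumpy Finsler manifold of dimension at least two
with finite fundamental group has two prime closed geodesics. So let $G$ be
infinite. By Proposition 2.1 there is a prime closed geodesic. If it were the only
one, then $G$ would have infinitely many conjugacy classes by Proposition 3.2.
Theorem 1.3 would then provide a second one. \hb

\medskip
{\bf Proof of Theorem 1.4.} Condition (C) holds with $e=2$. By Proposition 3.2,
$G$ has infinitely many conjugacy classes. Each non-trivial class has some $c^m$,
$m\in\Z\setminus\{0\}$, as a shortest loop. Hence the class $g$ of $c$ has infinite
order. No closed geodesic is contractible, so $M$ is aspherical.

By the symmetry of $F$ and Lemma 3.1, every $c^m$ with $m\ne0$ is shortest in its
class. Thus each component of $\Lm'$ contains at most two critical orbits, and
they are minimizing. By Lemma 2.2 it contains exactly one, and the centralizer of
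$g^m$ is $\langle g\rangle$ for all $m\ne0$. Every non-trivial element of $G$ is
conjugate to some $g^m$, so its centralizer is infinite cyclic. \hb

\begin{thebibliography}{DLW}

\bibitem[Ano]{Ano} D. V. Anosov, Geodesics in Finsler geometry.
{\it Proc. I.C.M. (Vancouver, 1974)}, Vol. 2, 293--297.

\bibitem[BaL]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics
on every Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem[Bot]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm
intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem[BTZ]{BTZ} W. Ballmann, G. Thorbergsson and W. Ziller, Closed geodesics
and the fundamental group. {\it Duke Math. J.} 48 (1981), 585--588.

\bibitem[DLW]{DLW} H. Duan, Y. Long and W. Wang, Two closed geodesics on compact
simply connected bumpy Finsler manifolds. {\it J. Differential Geom.} 104 (2016),
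275--289.

\bibitem[DuX]{DuX} H. Duan and D. Xie, Closed geodesics and the growth of free
loop homology. arXiv:2612.43137.

\bibitem[Gub]{Gub} V. S. Guba, A finitely generated complete group.
{\it Izv. Akad. Nauk SSSR Ser. Mat.} 50 (1986), 883--924.

\bibitem[Kat]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable
Hamiltonian systems. {\it Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 539--576.

\bibitem[Kli]{Kli} W. Klingenberg, {\it Lectures on Closed Geodesics}.
Springer, Berlin, 1978.

\bibitem[LyF]{LyF} L. A. Lyusternik and A. I. Fet, Variational problems on closed
manifolds. {\it Dokl. Akad. Nauk SSSR} 81 (1951), 17--18.

\bibitem[Mer]{Mer} F. Mercuri, The critical points theory for the closed
geodesics problem. {\it Math. Z.} 156 (1977), 231--245.

\bibitem[OAI]{OAI} OpenAI, Infinitely many closed geodesic images on every
Riemannian sphere. Preprint, 2026, github.com/openai/math.

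\bibitem[Rad]{Rad} H.-B. Rademacher, {\it Morse-Theorie und geschlossene
Geod\"atische}. Bonner Math. Schriften 229, 1992.

\bibitem[RaT]{RaT} H.-B. Rademacher and I. A. Taimanov, The second closed
geodesic, the fundamental group, and generic Finsler metrics. arXiv:2011.01909.

\bibitem[ViS]{ViS} M. Vigu\'e-Poirrier and D. Sullivan, The homology theory of
the closed geodesic problem. {\it J. Differential Geom.} 11 (1976), 633--644.

\bibitem[Wan]{Wan} W. Wang, Two closed geodesics on compact bumpy Finsler
manifolds. arXiv:1804.08452.

\bibitem[YWa]{YWa} Y. Wang, A solution to the closed geodesic problem for simply
connected manifolds. arXiv:2612.26942.

\end{thebibliography}

\end{document}
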